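\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{Compressive Clustering with Nearly Linear Sketch Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In compressive clustering, a data set in $\R^d$ is replaced by the averages of $m$ fixed features, and $k$ centres are computed from these averages alone. The known uniform guarantees need order $k^2d$ features and separated centres, while experiments suggest that order $kd$ is enough. We determine the sketch size needed to approximate the optimal clustering of every data set. Up to logarithmic factors, $k^{1+O(1/\alpha^2)}d$ features give approximation factor $\alpha$ for $k$-median and $\alpha^2$ for $k$-means, with no separation assumption. Conversely, $k^{1+\Omega(1/\alpha^2)}$ features are necessary once $d\geq\log k$, whatever the features and the decoder. Sketches of size near $kd$ therefore achieve a logarithmic factor, and cannot achieve a constant one. In the plane, the same construction gives deterministic sparse recovery in Earth Mover Distance from the optimal number $\Theta(k\log(n/k))$ of measurements, closing a gap left by Indyk and Price. The upper bounds come from writing test functions as a root value plus sparse differences between scales, and proving a null space property in these coordinates.
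\end{abstract}

\section{Introduction}
When data is spread over many devices, one of the cheapest ways to summarise it is to agree on a feature map and average it over all data points. Such a summary is linear in the empirical distribution. Devices can merge their summaries by a weighted sum, and a point can be deleted as easily as it was inserted. Compressive learning \cite{GBKT1} asks which models can be fitted from the summary alone, and how many features are needed.

Clustering is the central example. A set of $k$ centres in $\R^d$ has $kd$ parameters, and in experiments a small multiple of $kd$ features is sufficient \cite{KTTG}. The theory is less favourable. The guarantees of \cite{GBKT2} need order $k^2d$ features up to logarithms, restrict the centres to be separated, and control the error through a bias term rather than a ratio to the optimal cost. The gap between $k^2d$ and $kd$ is raised there and studied further in \cite{BG}.

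A similar gap exists in the plane. Indyk and Price \cite{IP} recover an $n$-pixel image, up to a small multiple of its $k$-median cost, from $O(k\log(n/k))$ measurements. That scheme is randomised and may fail on some images. Their schemes which succeed on all images lose a factor $\log(n/k)$ in size or $\sqrt{\log(n/k)}$ in accuracy, and they leave lower bounds open.

We address both questions for \emph{uniform} guarantees, where a single feature map must work for every data set. This is the relevant notion when the features are published before the data is generated, or when the data depends on earlier outputs.

\subsection{Our Contribution}
We show that approximation factor $\alpha$ costs $k^{1+\Theta(1/\alpha^2)}$ features, up to a factor $d$ and logarithms. In particular, a constant factor is attainable with $k^{1.01}d$ features. With $kd$ features we obtain factor $O(\sqrt{\log k})$ for $k$-median and $O(\log k)$ for $k$-means, both sizes again up to logarithms. The lower bound shows that a loss of this kind cannot be avoided. It also separates uniform sketches from randomised ones. Table \ref{tab:main} compares these results with earlier work.

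\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Method & Sketch Size & Factor & Uniform\\
\hline
Random Fourier features \cite{GBKT2} & $k^2d$ & additive, separated centres & yes\\
Dynamic coresets \cite{BFLSY,HSYZ} & $k\,\mathrm{poly}(d/\varepsilon)$ & $1+\varepsilon$ & no\\
Upper bound (Theorem \ref{thm:upper}) & $k^{1+O(1/\alpha^2)}d$ & $\alpha$ & yes\\
Lower bound (Theorem \ref{thm:lower}) & $k^{1+\Omega(1/\alpha^2)}$ & $\alpha$ & yes\\
\hline
Indyk--Price \cite{IP} & $k\log^2(n/k)$ & $\varepsilon$ & yes\\
Indyk--Price \cite{IP} & $k\log(n/k)$ & $\sqrt{\log(n/k)}$ & yes\\
Indyk--Price \cite{IP} & $k\log(n/k)$ & $\varepsilon$ & no\\
Theorem \ref{thm:plane} & $\Theta(k\log(n/k))$ & $\varepsilon$ & yes\\
\hline
\end{tabular}
\caption{\textit{Top}: clustering in dimension $d\geq\log k$, omitting logarithmic factors. For $k$-means, read $\alpha^2$ for the factor $\alpha$. \textit{Bottom}: recovery in planar Earth Mover Distance, with error measured relative to the $k$-median cost and $\varepsilon<1/4$ fixed.}
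\label{tab:main}
\end{table}

Our starting point is the analysis of Total Variation Basis Pursuit by Richards, Negahban and Rebeschini \cite{RNR}. They express a family of signals on a tree through one root signal and sparse differences along edges, and prove a null space property for the resulting augmented matrix. We make this change of variables on the dual side, for test functions. A Lipschitz function is written as a root value plus differences between its averages at consecutive scales. Only the differences near the centres need to be kept, so the representation is sparse. The trade-off between size and accuracy comes from how large a neighbourhood of each centre is kept.

Our results concern the number of real-valued measurements. The decoders use exhaustive search, and we make no claim about running time.

\subsection{Related Literature}
The framework of compressive learning is developed in \cite{GBKT1,GBKT2}. For one fixed measure with well separated atoms, a number of random features linear in $k$ is known to suffice \cite{PKP}, but this guarantee is not uniform. Our features are not Fourier features, so our upper bounds say nothing about the particular sketch in those works. Our lower bounds apply to it.

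Linear sketches for clustering also arise in streams with deletions \cite{FS,BFLSY,HSYZ}, and in sparse recovery for general norms \cite{BIPRW}. These succeed with high probability on each fixed input. The deterministic coresets of \cite{CSS} are not linear in the data. To our knowledge, neither a uniform linear sketch of subquadratic size in $k$ with a constant factor in high dimension, nor a polynomially superlinear lower bound, was previously known.

Several ingredients are borrowed. Weighting features by their scale follows the pyramid transform used in \cite{IP}. Averages over random balls, and the exponent $1/\alpha^2$, are familiar from locality-sensitive hashing \cite{AI}. Averaging the value at a random nearby centre is the device behind the Lipschitz extension theorems of \cite{LN}. Our main lower bound uses the spectrum of the noise operator on the cube, as do lower bounds for hashing \cite{OWZ}.

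\section{High-Dimensional Setting}
Section \ref{sec:setup} defines the problem. Section \ref{sec:sketch} gives the sketch and its guarantee, and Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:outline} outlines the proof of the upper bound.

\subsection{Setup}\label{sec:setup}
Data lies on the grid $\X=\{1,\dots,\Delta\}^d$, which has $n=\Delta^d$ points and carries the Euclidean norm $|\cdot|$. Throughout, $3\leq k\leq n/2$, logarithms are natural unless marked otherwise, and
\[
\ell=\min\{d,\log k\}.
\]
The letters $c,C$ and the symbol $\lesssim$ refer to universal constants. A data set is a probability vector $\mu\in\R^\X$. For a set of centres $\Cc\subset\R^d$ and $z\in\{1,2\}$, put
\[
\cost_z(\mu,\Cc)=\sum_{p\in\X}\mu(p)\dist(p,\Cc)^z,\qquad
\OPT_z(\mu)=\min_{1\leq|\Cc|\leq k}\cost_z(\mu,\Cc).
\]
The case $z=1$ is $k$-median and $z=2$ is $k$-means. The Earth Mover Distance $W_1(\mu,\nu)$ is the maximum of $\sum_p\varphi(p)(\mu(p)-\nu(p))$ over $1$-Lipschitz functions $\varphi$ on $\X$.

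\begin{definition}[Uniform sketches]
Let $A$ be a real matrix with columns indexed by $\X$. Its \emph{size} is its number of rows. It is an \emph{$(\alpha,z)$-clustering sketch} if some decoder, given $A\mu$, returns at most $k$ centres $\Cc$ with $\cost_z(\mu,\Cc)\leq\alpha^z\OPT_z(\mu)$ for every $\mu$. It is an \emph{$\alpha$-recovery sketch} if some decoder returns a probability vector $\nu$ with $W_1(\mu,\nu)\leq\alpha\OPT_1(\mu)$ for every $\mu$.
\end{definition}

\textbf{Recovery implies clustering.} If $\Cc$ is optimal for $\nu$, then $\cost_1(\mu,\Cc)\leq\OPT_1(\mu)+2W_1(\mu,\nu)$. Hence an $\alpha$-recovery sketch is a $(1+2\alpha,1)$-clustering sketch.

\textbf{Continuous data.} Data in $[0,1]^d$ can be rounded to a grid with $\Delta=\lceil\sqrt d/\eta\rceil$, moving each point by at most $\eta$. The guarantee becomes $\cost_z^{1/z}\leq\alpha\OPT_z^{1/z}+(\alpha+1)\eta$, and our sketch sizes are polylogarithmic in $1/\eta$.

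\subsection{The Multiscale Difference Sketch}\label{sec:sketch}
Fix a smooth function $\omega:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $u$ be the probability density on $\R^d$ proportional to $\omega(|y|^2-d)$, a smoothed uniform density on the ball $B(0,\sqrt d)$. Define
\[
\sigma_j=\frac{2^j}{20\sqrt d},\qquad u_j(y)=\sigma_j^{-d}u(y/\sigma_j),\qquad v_j=\vol B(0,\sigma_j\sqrt d).
\]
Let $J$ be the least integer with $\sigma_J\geq\Delta\sqrt d$, so that $J\lesssim\log(d\Delta)$. Each pair of consecutive scales gets a feature in $L_2(\R^d\times\R^d)$, and these are stacked:
\[
\psi_j(p)(y,y')=\sqrt{v_jv_{j+1}}\;u_j(y-p)\,u_{j+1}(y'-p),\qquad
\Psi(p)=\bigoplus_{j=0}^J\sigma_j^z\,\psi_j(p).
\]
For $h\in\R^\X$ write $\Psi h=\sum_ph(p)\Psi(p)$. Let $H$ be the finite-dimensional space spanned by the vectors $\psi_j(p)$ and their first partial derivatives in $p$, for $p\in\X$, each placed in summand $j$. With $G:H\to\R^m$ a standard Gaussian matrix, the sketch is
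\begin{equation}\label{eq:sketch}
Ah=\Big(\sum_ph(p),\;G\Psi h\Big)\in\R^{m+1}.
\end{equation}
The decoder selects the most clusterable data set consistent with the sketch:
\begin{equation}\label{eq:decoder}
\min_\nu\ \OPT_z(\nu)\quad\text{subject to}\quad\nu\geq0,\quad A\nu=A\mu.
\end{equation}

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that the following holds for every $\alpha\geq C$.
\begin{enumerate}
\item[(a)] There is an $\alpha$-recovery sketch, which is also an $(\alpha,1)$-clustering sketch, of size at most
$C\,kd\,e^{C\ell/\alpha^2}\log(d\Delta)$.
\item[(b)] There is an $(\alpha,2)$-clustering sketch of size at most
$C\,kd\,e^{C\ell/\alpha^2}\log^2(d\Delta)$.
\end{enumerate}
In both cases the matrix \eqref{eq:sketch} has the stated property with probability at least $1-e^{-cm}$.
\end{theorem}

The proof is in Appendix \ref{app:upper}. Since $e^{\ell}\leq k$, the sizes are $k^{1+C/\alpha^2}d$ up to logarithms. The exponential factor is a constant once $\alpha\geq\sqrt\ell$.

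\subsection{Lower Bounds}\label{sec:lower}
The exponential factor in Theorem \ref{thm:upper} is needed by every linear sketch, even when the decoder only has to output centres.

\begin{theorem}\label{thm:lower}
There are universal constants $c,C>0$ such that the following holds. Suppose $\ell\geq C$, $\Delta\geq2kd$ and $1\leq\alpha\leq\sqrt\ell$. Then for $z\in\{1,2\}$, every $(\alpha,z)$-clustering sketch has size at least
\[
c\,\alpha^{-4}\,k\,e^{c\ell/\alpha^2}.
\]
\end{theorem}

For fixed $\alpha\geq C$, with $d\geq\log k$, $\Delta\geq 2kd$ and $d\log\Delta=k^{o(1)}$, the two theorems show that the optimal size is $k^{1+\Theta(1/\alpha^2)}$. They also determine the best factor for a nearly linear budget. Take for instance $d=\lceil\log k\rceil$, $\Delta=2kd$ and size $k\log^4k$. The optimal factors are then
\[
\Theta\Big(\sqrt{\log k/\log\log k}\Big)\ \text{ for $k$-median},\qquad
\Theta\big(\log k/\log\log k\big)\ \text{ for $k$-means}.
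\]
For recovery, the linear dependence on the dimension is also necessary. This is a short reduction to known bounds in compressed sensing.

\begin{proposition}\label{prop:kd}
If $d\geq16\log k$, every $\alpha$-recovery sketch has size at least $c_\alpha kd$, where $c_\alpha>0$ depends only on $\alpha$.
\end{proposition}

Both results are proved in Appendix \ref{app:lower}.

\subsection{Proof Sketch for Theorem \ref{thm:upper}}\label{sec:outline}
Take $z=1$. Let $h=\mu-\nu$, where $\nu$ solves \eqref{eq:decoder}, and let $S$ contain good centres for both measures. We must bound $\sum_p\varphi(p)h(p)$ for each Lipschitz $\varphi$ in terms of
\[
\tau_S(h)=\sum_p|h(p)|\dist(p,S)^z .
\]

\textbf{Reformulating test functions.} Let $Y_j$ have density $u_j$, and let $Z_j$ be the point of $S$ nearest to $p+Y_j$. Fix a root $s_0\in S$ and put $Z_{J+1}=s_0$. This gives a random path to the root, along which
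\[
\varphi(Z_0)=\varphi(s_0)+\sum_{j=0}^J\big(\varphi(Z_j)-\varphi(Z_{j+1})\big).
\]
We keep the $j$th difference only when $p+Y_j$ and $p+Y_{j+1}$ lie in slightly enlarged balls around a common centre. After taking expectations, the result is an affine function of $\Psi(p)$. Enlarging the volume of the balls by a factor $e^{\Theta(\lambda)}$ multiplies the squared norm of its coefficient vector by $e^{O(\lambda)}$. In return, the error is only $O(\sqrt{\ell/\lambda})\dist(p,S)$.

\textbf{Showing a null space property.} We prove that $\|\Psi h\|\lesssim\sqrt{d/m}\,\tau_S(h)$ for all $h$ in the kernel and all $S$ simultaneously. The features of the centres and their derivatives span a small subspace, which plays the role of the support in compressed sensing. Modulo this subspace, the normalised features fall into about $kJ$ pieces, each of Gaussian width $O(\sqrt d)$. The cost of the union bound over $S$ is added to the other terms rather than multiplied by them. This is why no factor $k^2$ appears.

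\section{Planar Setting}
For $d=2$, the sketch \eqref{eq:sketch} reaches any factor $\varepsilon>0$, and its size is optimal up to a factor depending on $\varepsilon$. The proof is in Appendix \ref{app:plane}.

\begin{theorem}\label{thm:plane}
Let $d=2$ and $0<\varepsilon<1$. There is an $\varepsilon$-recovery sketch of size at most $C\varepsilon^{-4}k\log(en/k)$. If $\varepsilon<1/4$ and $k\leq n/16$, every $\varepsilon$-recovery sketch has size at least $ck\log(en/k)$.
\end{theorem}

The first row of \eqref{eq:sketch} records the total mass, so the upper bound extends by scaling to all non-negative images, which is the setting of \cite{IP}. For fixed $\varepsilon$, one matrix thus achieves on every image the size and accuracy of their randomised scheme. It also gives a $(1+2\varepsilon)$-approximation for planar $k$-median. The schemes of \cite{IP} retain the advantages of fast decoding and a better dependence on $\varepsilon$.

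\section{Conclusion}
We have shown that uniform linear sketches for $k$-median and $k$-means need $k^{1+\Theta(1/\alpha^2)}$ features, up to a factor $d$ and logarithms. The quadratic dependence on $k$ and the separation assumption can therefore both be removed, but a size near $kd$ is incompatible with a constant factor. In the plane, $\Theta(k\log(n/k))$ measurements are necessary and sufficient for uniform recovery with a small fixed factor.

We have not determined the constant in the exponent, and our high-dimensional upper bound does not cover factors close to $1$. It also remains open whether these sizes can be reached with Fourier features, or with a polynomial-time decoder.

\appendix

\section{Proofs for the Upper Bound}\label{app:upper}
Section \ref{app:tech} collects the technical lemmas. Sections \ref{app:nsp} and \ref{app:cert} carry out the two steps of the proof sketch, and Section \ref{app:combine} combines them.

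Throughout, $S\subseteq\X$ has between $1$ and $2k$ points, and $\pi(y)$ is the point of $S$ nearest to $y$, with ties broken in a fixed order. For each $S$ and $j$, fix a maximal subset $S_j\subseteq S$ whose points are at mutual distance at least $\sigma_j/\sqrt d$. Set
\[
P=\max_S\sum_{j=0}^J|S_j|,\qquad m_0=dP+k\log(en/k),\qquad
\Gamma=\begin{cases}1&\text{if }z=1,\\J+1&\text{if }z=2.\end{cases}
\]
Since $P\leq2k(J+1)$, we have $m_0\lesssim kd\log(d\Delta)$. The vectors $Y_0,\dots,Y_{J+1}$ are independent with densities $u_0,\dots,u_{J+1}$.

\subsection{Technical Lemmas}\label{app:tech}
We use four standard facts about a standard Gaussian vector $g$. The first three can be found in \cite[Chapters 8 and 9]{FR}, and the last is due to Royen \cite{Royen}.
\begin{itemize}
\item \emph{Concentration.} If $F$ is $1$-Lipschitz, then $\Prob(F(g)\leq\E F(g)-t)\leq e^{-t^2/2}$.
\item \emph{Dudley's bound.} If $0\in U$, then $\E\sup_{x\in U}|\langle g,x\rangle|\lesssim\int_0^\infty\sqrt{\log N(U,t)}\,dt$, where $N(U,t)$ is the covering number at radius $t$.
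\item \emph{Gordon's theorem.} If $U$ is a set of unit vectors with $\E\sup_{x\in U}\langle g,x\rangle\leq\sqrt m/4$, then the kernel of a standard Gaussian matrix with $m$ rows misses $U$ with probability at least $1-e^{-m/32}$.
\item \emph{Gaussian correlation.} For closed symmetric convex sets $K_i$, we have $\Prob(g\in\bigcap_iK_i)\geq\prod_i\Prob(g\in K_i)$.
\end{itemize}
We also use that a coordinate of a uniform point on the unit sphere of $\R^d$ is sub-Gaussian with variance proxy $1/d$. Thus, if $Y$ is rotationally invariant and $|Y|^2\leq ad$, then for every unit vector $\theta$ and $x\geq0$,
\begin{equation}\label{eq:subg}
\Prob(\langle\theta,Y\rangle\geq x)\leq e^{-x^2/(2a)}.
\end{equation}
For $Y$ with density $u$ this holds with $a=2$.

\begin{lemma}\label{lem:smooth}
For all $p\in\R^d$ we have $\|\psi_j(p)\|\leq1$. In operator norm, $\|D\psi_j(p)\|\lesssim\sigma_j^{-1}$ and $\|D^2\psi_j(p)\|\lesssim\sigma_j^{-2}$.
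\end{lemma}
\begin{proof}
Let $v=\vol B(0,\sqrt d)$. The normalising constant of $u$ is at least $v$, so $u\leq1/v$ and $\|\sqrt v\,u\|_{L_2}\leq1$. The support of $u$ lies in $B(0,\sqrt{d+1})$, whose volume is at most $\sqrt e\,v$. For unit vectors $\theta,\theta'$,
\[
|\partial_\theta u(y)|\lesssim|\langle\theta,y\rangle|/v,\qquad
|\partial_\theta\partial_{\theta'}u(y)|\lesssim\big(1+|\langle\theta,y\rangle\langle\theta',y\rangle|\big)/v.
\]
Applying \eqref{eq:subg} to the uniform distribution on that ball shows that both derivatives of $\sqrt v\,u$ have $L_2$ norm $O(1)$. Rescaling and the product rule give the claim.
\end{proof}

The next lemma shows that a random displacement of length $\sigma\sqrt d$ moves the nearest centre by only about $\sigma\sqrt\ell$.

\begin{lemma}\label{lem:near}
If $Y$ is rotationally invariant with $|Y|^2\leq8d$, then for all $p\in\R^d$ and $\sigma>0$,
\[
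\big(\E|\pi(p+\sigma Y)-p|^2\big)^{1/2}\lesssim\dist(p,S)+\sigma\sqrt\ell.
\]
\end{lemma}
\begin{proof}
Let $s=\pi(p)$ and $s'=\pi(p+\sigma Y)$. Since $p+\sigma Y$ is at least as close to $s'$ as to $s$, we have $|s'-s|^2\leq2\langle p+\sigma Y-s,s'-s\rangle$. Hence
\[
|s'-s|\leq2\dist(p,S)+2\sigma\max_{s''\in S\setminus\{s\}}\frac{|\langle Y,s''-s\rangle|}{|s''-s|},
\]
where an empty maximum is zero. The maximum is at most $\sqrt{8d}$. By \eqref{eq:subg} and a union bound, its second moment is also $O(\log k)$.
\end{proof}

Now fix $\lambda\in[1,\ell]$, and put $\beta=\sqrt{\ell/\lambda}$ and $\rho=\sqrt{d+1+\lambda}$. The differences that we keep are those in
\[
\Omega_j=\bigcup_{s\in S}B(s,\sigma_j\rho)\times B(s,\sigma_{j+1}\rho).
\]
Let $q_j(p)=\Prob\big((p+Y_j,p+Y_{j+1})\in\Omega_j\big)$.

\begin{lemma}\label{lem:active}
Let $t=\dist(p,S)/\sigma_j$.
\begin{enumerate}
\item[(a)] If $t=0$, then $q_j(p)=1$. If $t>0$, then $1-q_j(p)\leq2e^{-\lambda/(64t^2)}$.
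\item[(b)] If $t\geq20\sqrt\ell$, then $q_j(p)\leq e^{-t^2/128}$.
\item[(c)] With $M_j=|S_j|e^{7\lambda}v_jv_{j+1}$, we have
\[
\vol\Omega_j\leq M_j,\qquad\int_{\Omega_j}|\pi(y)-\pi(y')|^2\,dy\,dy'\lesssim M_j\,\sigma_j^2\ell.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=Y_j/\sigma_j$. If $s\in S$ and $p-s=\sigma_jt'\theta$ with $|\theta|=1$ and $t'\geq0$, then $p+Y_j\in B(s,\sigma_j\rho)$ exactly when
\begin{equation}\label{eq:inball}
|Y|^2+2t'\langle\theta,Y\rangle+t'^2\leq d+1+\lambda.
\end{equation}

(a) Take $s=\pi(p)$, so that $t'=t$. The case $t=0$ follows from $|Y|^2\leq d+1$. If $t^2>\lambda/2$, the claimed bound exceeds $1$. Otherwise \eqref{eq:inball} can fail only if $\langle\theta,Y\rangle>\lambda/(4t)$, which has probability at most $e^{-\lambda^2/(64t^2)}\leq e^{-\lambda/(64t^2)}$. The same bound holds at scale $j+1$, where $t$ is halved.

(b) If $\ell=d$, then $t>|Y|+\rho$ and so $q_j(p)=0$. Suppose $\ell=\log k$. Every $s\in S$ has $t'\geq t$, and $1+\lambda\leq t'^2/4$. So \eqref{eq:inball} forces either $|Y|^2\leq d-t'^2/4$ or $\langle\theta,Y\rangle\leq-t'/4$. Since $u\leq1/v$, the first event has probability at most $(1-t'^2/(4d))_+^{d/2}\leq e^{-t^2/8}$. The second has probability at most $e^{-t^2/64}$. Summing over $S$ gives $q_j(p)\leq4ke^{-t^2/64}\leq e^{-t^2/128}$.

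(c) Let $\rho'=\rho+1/\sqrt d$, so that $\rho'^2\leq d+7\lambda\leq8d$. By maximality of $S_j$, the set $\Omega_j$ is covered by the products $B(s,\sigma_j\rho')\times B(s,\sigma_{j+1}\rho')$ with $s\in S_j$. Each has volume at most $(1+7\lambda/d)^dv_jv_{j+1}\leq e^{7\lambda}v_jv_{j+1}$. On each product, the mean of $|\pi(y)-\pi(y')|^2$ is $O(\sigma_j^2\ell)$. This follows from Lemma \ref{lem:near} with $p=s$ and $Y$ uniform on $B(0,\rho')$.
\end{proof}

\subsection{Null Space Property}\label{app:nsp}
\begin{proposition}\label{prop:nsp}
Suppose $m\geq Cm_0$. With probability at least $1-e^{-cm}$, every $h\in\R^\X$ with $G\Psi h=0$ and every $S$ satisfy
\[
\|\Psi h\|\lesssim\sqrt{d\Gamma/m}\;\tau_S(h).
\]
\end{proposition}
\begin{proof}
We first fix $S$, and take a union bound at the end.

\textbf{The support subspace.} For $0\leq i\leq J$ and $s\in S_i$, define a linear map $T_{i,s}:\R^d\to H$ by $T_{i,s}x=\bigoplus_{j\geq i}\sigma_j^zD\psi_j(s)x$. Let $E$ be spanned by the ranges of these maps and the vectors $\Psi(s)$ with $s\in S$. Then $\dim E\leq dP+2k\leq2m_0$. Let $\Pi$ be the orthogonal projection of $H$ onto $E^\perp$.

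\textbf{The remainders.} For $p\in\X$ with $|p-s|\leq2\sigma_i$, put
\[
R_{i,s}(p)=\sigma_i^{-z}\big(\Psi(p)-\Psi(s)-T_{i,s}(p-s)\big).
\]
Take two such points $p,p'$, and let $\delta=|p-p'|/\sigma_i\leq4$. We bound the squared norm of summand $j$ of $R_{i,s}(p)-R_{i,s}(p')$ with Lemma \ref{lem:smooth}. For $j<i$ it is at most a constant times
\[
(\sigma_j/\sigma_i)^{2z}\min\{1,\delta\sigma_i/\sigma_j\}^2\leq\delta\,\sigma_j/\sigma_i.
\]
For $j\geq i$, we have $\|D\psi_j-D\psi_j(s)\|\lesssim\sigma_i/\sigma_j^2$ on $B(s,2\sigma_i)$. The squared norm is then at most a constant times $\delta^2(\sigma_i/\sigma_j)^{4-2z}$. Summing over $j$ gives
\[
\|R_{i,s}(p)-R_{i,s}(p')\|^2\lesssim\Gamma\delta.
\]
The set of vectors $\Pi R_{i,s}(p)$ therefore has diameter $O(\sqrt\Gamma)$, and covering number at most $(1+C/t^2)^d$ at radius $t\sqrt\Gamma$. It contains $0$, attained at $p=s$. By Dudley's bound and Markov's inequality, there is $a=C\sqrt{d\Gamma}$ for which
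\[
K_{i,s}=\big\{x\in H:\ \max_p|\langle x,\Pi R_{i,s}(p)\rangle|\leq a\big\}
\]
has Gaussian measure at least $1/2$. By Gaussian correlation, the intersection $K$ of all these sets has measure at least $2^{-P}$. Concentration, applied to $\dist(\cdot,K)$, then gives $\E\dist(g,K)\leq2\sqrt P$.

\textbf{Points outside the support.} Let $p\in\X\setminus S$ and $r=\dist(p,S)$, so that $\sigma_0<1\leq r\leq\sigma_J$. Choose $i$ with $r\leq\sigma_i<2r$. There is $s\in S_i$ with $|p-s|\leq2\sigma_i$, and $\Pi\Psi(p)=\sigma_i^z\Pi R_{i,s}(p)$. For $p\in S$ we have $\Pi\Psi(p)=0$. Hence
\begin{equation}\label{eq:polar}
|\langle x,\Pi\Psi h\rangle|\leq4a\,\tau_S(h)\qquad\text{for all }x\in K,\ h\in\R^\X.
\end{equation}

\textbf{Combining the bounds.} Let $U_S=\{\Psi h:\ \|\Psi h\|=1,\ 4a\tau_S(h)\leq\sqrt m/8\}$, and let $g'$ be the point of $K$ nearest to $g$. For $\Psi h\in U_S$, inequality \eqref{eq:polar} gives
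\begin{align*}
\langle g,\Psi h\rangle&=\langle(I-\Pi)g,\Psi h\rangle+\langle g-g',\Pi\Psi h\rangle+\langle g',\Pi\Psi h\rangle\\
&\leq\|(I-\Pi)g\|+\dist(g,K)+\sqrt m/8.
\end{align*}
The expectation of the right side is at most $\sqrt{2m_0}+2\sqrt P+\sqrt m/8\leq\sqrt m/4$. By Gordon's theorem, the kernel of $G$ misses $U_S$ with probability at least $1-e^{-m/32}$. There are at most $e^{2m_0}$ sets $S$, so with probability at least $1-e^{-cm}$ it misses all of them. On this event, homogeneity gives $\|\Psi h\|\leq32a\,\tau_S(h)/\sqrt m$ whenever $G\Psi h=0$.
\end{proof}

\subsection{Reformulating Test Functions}\label{app:cert}
For functions $F_0,\dots,F_J\in L_2(\R^d\times\R^d)$, the definition of $\Psi$ gives
\begin{equation}\label{eq:linear}
\sum_{j=0}^J\E F_j(p+Y_j,p+Y_{j+1})=\langle w,\Psi(p)\rangle,\qquad
w=\bigoplus_{j=0}^J\frac{F_j}{\sigma_j^z\sqrt{v_jv_{j+1}}}.
\end{equation}

\begin{proposition}\label{prop:cert}
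Fix $S$ and $\lambda\in[1,\ell]$.
\begin{enumerate}
\item[(a)] Let $z=1$ and let $\varphi$ be $1$-Lipschitz on $\X$. There is a function $f=\mathrm{const}+\langle w,\Psi(\cdot)\rangle$ with $\|w\|^2\lesssim P\ell e^{7\lambda}$ and $|f(p)-\varphi(p)|\lesssim\beta\dist(p,S)$ on $\X$.
\item[(b)] Let $z=2$. There is a function $f=\mathrm{const}+\langle w,\Psi(\cdot)\rangle$ with $\|w\|^2\leq P\ell^2e^{7\lambda}$ and $\dist(p,S)^2\lesssim f(p)\lesssim\beta^2\dist(p,S)^2$ on $\X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $p\in\X$, and write $r=\dist(p,S)$ and $t_j=r/\sigma_j$.

(a) Choose a root $s_0\in S$ and set
\[
F_j=\big(\varphi(\pi(y))-\varphi(\pi(y'))\big)\mathbf 1_{\Omega_j}\quad(j<J),\qquad
F_J=\big(\varphi(\pi(y))-\varphi(s_0)\big)\mathbf 1_{\Omega_J}.
\]
Let $f=\varphi(s_0)+\langle w,\Psi(\cdot)\rangle$ with $w$ as in \eqref{eq:linear}. The bound on $\|w\|$ follows from Lemma \ref{lem:active}(c) and $|F_J|\leq\sigma_J$.

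Let $Z_j=\pi(p+Y_j)$ for $j\leq J$, let $Z_{J+1}=s_0$, and put $\xi_j=\varphi(Z_j)-\varphi(Z_{j+1})$. Let $I_j$ be the indicator of $(p+Y_j,p+Y_{j+1})\in\Omega_j$. Then
\[
f(p)=\varphi(s_0)+\sum_{j=0}^J\E[\xi_jI_j],\qquad(\E\xi_j^2)^{1/2}\lesssim r+\sigma_j\sqrt\ell,
\]
where the second bound follows from Lemma \ref{lem:near} and $|\xi_J|\leq\sigma_J$.

If $r=0$, then every $I_j$ equals $1$, and $Z_0=p$ because $|Y_0|<1/2$. The sum telescopes and $f(p)=\varphi(p)$. Otherwise $\sigma_0<r/\sqrt\lambda\leq\sigma_J$, and we choose $i$ with $r/\sqrt\lambda\leq\sigma_i<2r/\sqrt\lambda$. Telescoping from scale $i$ to the root gives
\[
f(p)-\varphi(p)=\E[\varphi(Z_i)-\varphi(p)]-\sum_{j\geq i}\E[\xi_j(1-I_j)]+\sum_{j<i}\E[\xi_jI_j].
\]
The first term is $O(r+\sigma_i\sqrt\ell)=O(\beta r)$ by Lemma \ref{lem:near}. We bound the rest by Cauchy--Schwarz, in three ranges.

\textbf{Coarse scales.} For $j=i+b$ with $b\geq0$, we have $t_j\leq2^{-b}\sqrt\lambda$. By Lemma \ref{lem:active}(a), the $j$th term is $O(2^b\beta r\,e^{-4^b/128})$. These terms sum to $O(\beta r)$.

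\textbf{Intermediate scales.} For $j<i$ with $t_j<20\sqrt\ell$, we have $r\lesssim\sigma_j\sqrt\ell$. The $j$th term is therefore $O(\sigma_j\sqrt\ell)$. These terms sum to $O(\sigma_i\sqrt\ell)=O(\beta r)$.

\textbf{Fine scales.} For $j<i$ with $t_j\geq20\sqrt\ell$, Lemma \ref{lem:active}(b) bounds the $j$th term by $O(re^{-t_j^2/256})$. These $t_j$ are at least $20$ and form a geometric progression, so the terms sum to $O(r)$.

(b) Take $F_j=-\ell\sigma_j^2\mathbf 1_{\Omega_j}$, and choose the constant so that
\[
f(p)=\ell\sum_{j=0}^J\sigma_j^2\big(1-q_j(p)\big).
\]
The bound on $\|w\|$ follows from Lemma \ref{lem:active}(c). If $r=0$, then $f(p)=0$. Suppose $r\geq1$ and put $x_j=\lambda/t_j^2$, a geometric progression with ratio $4$. Lemma \ref{lem:active}(a) gives
\[
f(p)\leq2\beta^2r^2\sum_jx_je^{-x_j/64}\lesssim\beta^2r^2.
\]
Since $t_0\geq20\sqrt\ell$ and $t_J\leq1$, some $j$ has $20\sqrt\ell\leq t_j<40\sqrt\ell$. For this $j$, Lemma \ref{lem:active}(b) gives $q_j(p)\leq1/2$. Hence $f(p)\geq\ell\sigma_j^2/2\geq r^2/3200$.
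\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:combine}
Take $m=\lceil Cm_0\Gamma e^{9\lambda}\rceil$ and work on the event of Proposition \ref{prop:nsp}. As $dP\leq m_0$, the vectors in both parts of Proposition \ref{prop:cert} satisfy
\begin{equation}\label{eq:wsmall}
\|w\|\sqrt{d\Gamma/m}\lesssim\ell^{z/2}e^{-\lambda}\leq\beta^z.
\end{equation}
Let $\nu$ solve \eqref{eq:decoder}. A solution exists because the feasible set is compact and $\OPT_z$ is continuous. Put $h=\mu-\nu$, so that $\sum_ph(p)=0$ and $G\Psi h=0$.

Move each optimal centre of $\mu$ to a nearest grid point, and call the resulting set $S^\mu$. Define $S^\nu$ in the same way. This at most doubles the distance from any grid point to the centres. So $S=S^\mu\cup S^\nu$ satisfies
\begin{equation}\label{eq:tau}
\tau_S(h)\leq\cost_z(\mu,S^\mu)+\cost_z(\nu,S^\nu)\leq2^z\big(\OPT_z(\mu)+\OPT_z(\nu)\big)\leq8\OPT_z(\mu).
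\end{equation}

For $z=1$, let $\varphi$ attain $W_1(\mu,\nu)$ and apply Proposition \ref{prop:cert}(a) to $S$. By Proposition \ref{prop:nsp}, \eqref{eq:wsmall} and \eqref{eq:tau},
\begin{equation}\label{eq:final}
W_1(\mu,\nu)=\sum_p\big(\varphi(p)-f(p)\big)h(p)+\langle w,\Psi h\rangle\lesssim\beta\,\tau_S(h)\lesssim\beta\OPT_1(\mu).
\end{equation}

For $z=2$, the decoder outputs $S^\nu$. Apply Proposition \ref{prop:cert}(b) to $S^\nu$ and Proposition \ref{prop:nsp} to $S$. Then
\begin{align*}
\cost_2(\mu,S^\nu)&\lesssim\sum_pf(p)\mu(p)=\sum_pf(p)\nu(p)+\langle w,\Psi h\rangle\\
&\lesssim\beta^2\big(\cost_2(\nu,S^\nu)+\tau_S(h)\big)\lesssim\beta^2\OPT_2(\mu).
\end{align*}

All the guarantees of the theorem thus hold with $C_1\sqrt{\ell/\lambda}$ in place of $\alpha$, for a universal constant $C_1$. Given $\alpha\geq C_1$, choose $\lambda=\max\{1,C_1^2\ell/\alpha^2\}$, which lies in $[1,\ell]$. The stated sizes follow from $m_0\lesssim kd\log(d\Delta)$ and $J\lesssim\log(d\Delta)$. \qed

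\section{Proofs for the Lower Bounds}\label{app:lower}
In both proofs we append a row of ones to a sketch of size $m\geq1$. Two non-negative vectors with the same sketch then have the same mass. Costs and distances are homogeneous in the mass, so we do not normalise.

\subsection{Proof of Theorem \ref{thm:lower}}
We build two well clustered data sets that have the same sketch and no good set of centres in common.

\textbf{Construction.} Set
\[
D=\min\{d,\lfloor32\log k\rfloor\},\qquad k_0=\lfloor e^{D/32}\rfloor,\qquad b=\lceil k/k_0\rceil,\qquad\delta=(100\alpha)^{-2}.
\]
Then $D\geq\ell$ and $k\leq bk_0\leq2k$. Since $\Delta\geq2kd$, the grid contains $b$ translates of the cube $\{1,2\}^D\times\{1\}^{d-D}$, spaced $2d$ apart along the first axis. Let $Q$ be their union.

Let $T$ be the symmetric Markov operator on $\R^Q$ that flips each of the $D$ bits of a point independently with probability $\delta$, within its cube. Let $N_s$ be the image under $T$ of the unit mass at $s$. Let $\Pi$ be the orthogonal projection of $\R^Q$ onto the span of the $m+1$ rows, restricted to $Q$.

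Assign the indices $1,\dots,k$ to cubes so that each cube receives between $1$ and $k_0$ of them. For each $i$, draw $s_i$ and $s_i'$ uniformly from its cube, all independently. Put
\[
x=\sum_{i=1}^k(N_{s_i}-N_{s_i'}),\qquad y=\Pi x,\qquad
\mu=\sum_{i=1}^kN_{s_i}+y_-,\qquad\nu=\sum_{i=1}^kN_{s_i'}+y_+,
\]
where $y_\pm$ are the positive and negative parts of $y$. Since $\mu-\nu=x-\Pi x$, the two vectors have the same sketch. The summands of $x$ are independent and centred, so
\begin{equation}\label{eq:trace}
\E\|y\|_1^2\leq b2^D\,\E\|y\|_2^2\leq b2^D\cdot2k_02^{-D}\sum_{s\in Q}\|\Pi N_s\|_2^2\leq4k\tr(\Pi T^2).
\end{equation}

\textbf{The trace must be large.} Suppose that $\tr(\Pi T^2)\leq\delta^2k/16$. By \eqref{eq:trace} and Markov's inequality, $\|y\|_1\leq\delta k$ with probability at least $3/4$.

Call two of the $2k$ sampled points \emph{close} if their distance is below $\sqrt D/2$. Points in different cubes are never close. By Hoeffding's inequality, two points in the same cube are close with probability at most $e^{-D/8}$. The expected number of close pairs is thus at most $2kk_0e^{-D/8}\leq k/8$. With probability at least $3/4$ there are at most $k/2$ of them. Fix an outcome in which both events hold.

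A point drawn from $N_s$ has mean squared distance $\delta D$ from $s$. Every point of $Q$ is within $\sqrt D$ of some $s_i$. Therefore
\[
\OPT_z(\mu)\leq k(\delta D)^{z/2}+\|y\|_1D^{z/2}\leq2k(\delta D)^{z/2},
\]
and the same bound holds for $\nu$.

Let $\Cc$ be the common output of the decoder on $\mu$ and $\nu$. Removing one point from each close pair leaves at least $3k/2$ sampled points, no two of them close. Each centre is at distance below $\sqrt D/4$ from at most one of them. Hence at least $k/2$ sampled points $s$ have $\dist(s,\Cc)\geq\sqrt D/4$. For each of these, Jensen's inequality gives $\cost_z(N_s,\Cc)\geq(\sqrt D/4-\sqrt{\delta D})^z\geq(\sqrt D/8)^z$. It follows that
\[
\frac k2\Big(\frac{\sqrt D}8\Big)^z\leq\cost_z(\mu,\Cc)+\cost_z(\nu,\Cc)\leq4k\alpha^z(\delta D)^{z/2}=4k\Big(\frac{\sqrt D}{100}\Big)^z.
\]
This is false for $z\in\{1,2\}$. So $\tr(\Pi T^2)>\delta^2k/16$.

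\textbf{Bounding the trace by the size.} The eigenvalues of $T$ are $(1-2\delta)^i$, with multiplicity $b\binom Di$. Fix a universal constant $\gamma>0$ such that $\sum_{i\leq\gamma D}\binom Di\leq e^{D/64}$ for all $D$. Since $\Pi$ has rank at most $m+1$,
\[
\tr(\Pi T^2)\leq be^{D/64}+(m+1)e^{-4\gamma\delta D}.
\]
The first term is at most $4ke^{-D/64}$. As $\delta\geq10^{-4}/D$ and $D\geq C$, this is at most $\delta^2k/32$. Therefore $m+1\geq\delta^2ke^{4\gamma\delta D}/32$, which proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:kd}}
A greedy packing gives $N\geq e^{d/8}$ points of $\{1,2\}^d$ with mutual distances in $[\sqrt d/2,\sqrt d]$. Let $h$ be a kernel vector supported on these points, and let $S$ be any $k$ of them. The vectors $h_+$ and $h_-$ have the same sketch, so
\[
\frac{\sqrt d}4\|h\|_1\leq W_1(h_+,h_-)\leq\alpha\big(\OPT_1(h_+)+\OPT_1(h_-)\big)\leq\alpha\sqrt d\,\|h_{S^c}\|_1.
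\]
A matrix with $N$ columns whose kernel satisfies $\|h\|_1\leq4\alpha\|h_{S^c}\|_1$ for all $|S|=k$ has at least $c_\alpha k\log(eN/k)$ rows; see \cite{FPRU} and \cite[Chapter 11]{FR}. Here $\log(N/k)\geq d/16$. \qed

\section{Proofs for the Planar Case}\label{app:plane}

\subsection{Upper Bound in Theorem \ref{thm:plane}}
Take $d=2$ and $z=1$. Comparing areas gives $|S_j|\leq\min\{2k,Cn4^{-j}\}$, and so $m_0\lesssim k\log(en/k)$. Note also that $|Y_j|\leq2\sigma_j$.

We repeat the construction in Proposition \ref{prop:cert}(a) with two changes. First, $\pi(y)$ is now the point of the whole grid $\X$ nearest to $y$. Second,
\[
\Omega_j=\big\{(y,y'):\ \dist(y,S)\leq(2+1/\varepsilon)\sigma_j,\ |y-y'|\leq6\sigma_j\big\}.
\]
On this set $|\pi(y)-\pi(y')|\leq6\sigma_j+\sqrt2\lesssim\sigma_j$, so $|F_j|\lesssim\sigma_j$. Moreover $\vol\Omega_j\lesssim|S_j|\sigma_j^4/\varepsilon^2$. By \eqref{eq:linear}, we get $\|w\|^2\lesssim P/\varepsilon^2$.

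Fix $p\in\X$, let $r=\dist(p,S)$, and let $i$ be the least index with $\sigma_i\geq\varepsilon r$. Then $I_j=1$ for all $j\geq i$, so
\[
f(p)-\varphi(p)=\E[\varphi(Z_i)-\varphi(p)]+\sum_{j<i}\E[\xi_jI_j].
\]
If $i=0$, this vanishes because $Z_0=p$. Otherwise $\sigma_i<2\varepsilon r$. Since $|Z_i-p|\leq2|Y_i|\leq4\sigma_i$ and $|F_j|\lesssim\sigma_j$, the right side is $O(\sigma_i)=O(\varepsilon r)$.

With $m=\lceil Cm_0\varepsilon^{-4}\rceil$, we have $\|w\|/\sqrt m\lesssim\varepsilon$. Proposition \ref{prop:nsp} and the computation in \eqref{eq:final} now give $W_1(\mu,\nu)\lesssim\varepsilon\OPT_1(\mu)$. Dividing $\varepsilon$ by a universal constant completes the proof. \qed

\subsection{Lower Bound in Theorem \ref{thm:plane}}
Let $a=\lfloor\Delta/\lceil\sqrt k\rceil\rfloor\geq2$ and $L=\lfloor\log_2a\rfloor$, so that $L\gtrsim\log(en/k)$. Take $k$ squares of side $a$ from a regular tiling of the grid, with lower left corners $s_1,\dots,s_k$. Put $p_{ij}=s_i+(2^j,0)$ for $0\leq j<L$. Each $p_{ij}$ is at distance at least $2^{j-1}$ from all the other points just named.

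Suppose the sketch has fewer than $kL$ rows, and write $\mathbf e_p$ for the unit mass at $p$. Then some non-zero vector
\[
h=\sum_{i,j}\theta_{ij}(\mathbf e_{p_{ij}}-\mathbf e_{s_i})
\]
lies in its kernel. The vectors $h_+$ and $h_-$ have equal mass and equal sketches. Let $\tau=\sum_{i,j}2^j|\theta_{ij}|>0$. Using the centres $s_i$ shows that $\OPT_1(h_+)+\OPT_1(h_-)\leq\tau$. The recovery guarantee therefore gives $W_1(h_+,h_-)\leq\varepsilon\tau$.

On the other hand, set $\varphi(s_i)=0$ and $\varphi(p_{ij})=2^{j-2}\operatorname{sign}(\theta_{ij})$. This function is $1$-Lipschitz on these points, and so extends to a $1$-Lipschitz function on $\X$. It shows that $W_1(h_+,h_-)\geq\tau/4$, which contradicts $\varepsilon<1/4$. \qed

\end{document}
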